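\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Data processing and additivity for the path divergences of monotone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone metric on quantum states defines two analogues of the Kullback--Leibler divergence, obtained by integration along exponential and mixture geodesics. The first is always additive, and the second always decreases under channels. We determine when each of them also has the other property. For the exponential path this happens for exactly one curve of metrics, running from the Kubo--Mori metric to the largest monotone metric. For the mixture path it happens exactly on the line segment with the same end points. Both results rest on an integral formula for the value of an arbitrary quantum relative entropy at a pure state.
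\end{abstract}

\section{Introduction}

The Kullback--Leibler divergence can be recovered from the Fisher metric in two ways. Two probability distributions may be joined by an exponential family or by a line segment, and in either case the divergence is a weighted integral of the Fisher information along the path \cite{AN}. The first description shows that the divergence is additive for product distributions, the second that it decreases under Markov kernels.

For quantum systems there are many Fisher metrics, and the two descriptions no longer agree. Let $\mathcal M_n$ be the set of positive definite $n\times n$ matrices of trace one. A channel is a completely positive trace preserving map. By the work of Morozova and Chentsov \cite{MC} and of Petz \cite{Petz}, the normalized metrics that contract under all channels, called monotone metrics, are given in an eigenbasis of $\rho$ by
\begin{equation}\label{metric}
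K_\rho(A,A)=\sum_{i,j}c(\lambda_i,\lambda_j)|A_{ij}|^2,\qquad c(x,y)=\frac{1}{yf(x/y)}.
\end{equation}
Here $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\rho$, and $f$ is a positive operator monotone function with $f(1)=1$ and $f(t)=tf(1/t)$. One calls $c$ the Morozova--Chentsov function of the metric. We write $J_\rho$ for the map that multiplies $A_{ij}$ by $1/c(\lambda_i,\lambda_j)$.

Nagaoka \cite{Nagaoka} carried both constructions over to this setting. An exponential geodesic is a curve in $\mathcal M_n$ with $\dot\rho_t=J_{\rho_t}(L-\Tr\rho_tL)$ for a fixed Hermitian matrix $L$. If $\rho_0=\sigma$ and $\rho_1=\rho$, the exponential path divergence is
\begin{equation}\label{De}
D^e(\rho\|\sigma)=\int_0^1 t\,K_{\rho_t}(\dot\rho_t,\dot\rho_t)\,dt.
\end{equation}
The mixture path divergence is
\begin{equation}\label{Dm}
D^m(\rho\|\sigma)=\int_0^1 t\,K_{\rho+t(\sigma-\rho)}(\sigma-\rho,\sigma-\rho)\,dt.
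\end{equation}
It is natural to test these quantities against the usual axioms, cf.\ \cite{Hayashi,GT}. By a \emph{relative entropy} we mean a real function $D(\rho\|\sigma)$, defined for $\rho,\sigma\in\mathcal M_n$ and all $n\ge1$, with the following properties.
\begin{enumerate}[({A}1)]
\item $D(T(\rho)\|T(\sigma))\le D(\rho\|\sigma)$ for every channel $T$ such that $T(\sigma)$ is invertible.
\item $D(\rho_1\otimes\rho_2\|\sigma_1\otimes\sigma_2)=D(\rho_1\|\sigma_1)+D(\rho_2\|\sigma_2)$.
\item $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$ if $\rho,\sigma\in\mathcal M_2$ commute.
\end{enumerate}
The last condition is usually imposed in all dimensions, but we need it only in dimension two.

Nagaoka showed that the Kubo--Mori metric gives Umegaki's relative entropy along both paths. Hayashi \cite{Hayashi} proved that $D^e$ always satisfies (A2) and that $D^m$ always satisfies (A1). He also found that the largest monotone metric gives the Belavkin--Staszewski entropy \cite{BS} along both paths,\footnote{Section 6 of the arXiv version of \cite{Hayashi} says in passing that this divergence violates (A1). That is a slip, and Section 7 of the same paper proves the opposite.} and he computed $D^e$ for $c(x,y)=(xy)^{-1/2}$. In the negative direction he showed that $D^e$ violates (A1) for the Bures metric, and that $D^m$ violates (A2) for the metrics below the Kubo--Mori metric. The reason in both cases is that a relative entropy cannot be smaller than Umegaki's.

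This argument says nothing about the metrics above the Kubo--Mori metric, and it leaves two questions. For which monotone metrics does $D^e$ satisfy the data processing inequality (A1)? For which is $D^m$ additive? To our knowledge both have remained open. Other interpolations between the Umegaki and Belavkin--Staszewski entropies have since been constructed \cite{MBV,CC}, and additive R\'enyi divergences in general are studied in \cite{Char}, but these works do not start from a prescribed metric.

We answer the two questions in Theorems \ref{main e} and \ref{main m}. The tool is Theorem \ref{main pure}, which represents any relative entropy at pure states by a probability measure on $[0,1]$. We derive it from the classification of monotone additive statistics by Mu, Pomatto, Strack and Tamuz \cite{MPST}. Each kind of geodesic then imposes a differential equation on the representation, and that equation restricts both the measure and the metric.

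\section{Statement of the main results}

Here and below, expressions depending on $p$ are defined at $p=0$ by continuity. For $0\le p\le1$ we set
\begin{equation}\label{cp}
c_p(x,y)=\frac{\sinh\bigl(p\log(x/y)\bigr)}{p\,(x-y)},\qquad
D_p(\rho\|\sigma)=\frac1p\Tr\rho\log\bigl(\rho^{p/2}\sigma^{-p}\rho^{p/2}\bigr).
\end{equation}
Thus $c_0$ gives the Kubo--Mori metric, $c_{1/2}(x,y)=(xy)^{-1/2}$, and $c_1(x,y)=(x+y)/(2xy)$ gives the largest monotone metric. The functions $D_p$ were studied by Hiai and Petz \cite{HP}. At the end points, $D_0$ is Umegaki's entropy and $D_1$ is that of Belavkin and Staszewski.

The first proposition uses a known method, which goes back to Uhlmann \cite{Uhlmann}. Far more general data processing inequalities for iterated means are given in \cite{Char}. We include the short proof for completeness.

\begin{proposition}\label{family}
For $0\le p\le1$ the function $c_p$ is the Morozova--Chentsov function of a monotone metric, and $D_p$ is a relative entropy.
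\end{proposition}

\begin{proof}
By continuity we may assume $0<p<1$. The function $c_p$ is symmetric and homogeneous of degree $-1$, with $c_p(1,1)=1$, and
\[
c_p(t,1)=\frac{t^p-t^{-p}}{2p(t-1)}=\frac{\sin\pi p}{2\pi p}\int_0^\infty\frac{s^p+s^{-p}}{(s+1)(s+t)}\,ds.
\]
Hence $1/c_p(t,1)$ is operator monotone.

Properties (A2) and (A3) of $D_p$ are clear. Let $\mathbf L_\rho$ and $\mathbf R_\rho$ denote left and right multiplication by $\rho$ on the Hilbert--Schmidt space, and let $A\#_\varepsilon B=A^{1/2}(A^{-1/2}BA^{-1/2})^\varepsilon A^{1/2}$ for $0\le\varepsilon\le1$. Put
\[
\mathbf G(\rho,\sigma)=(\mathbf R_\rho\#_p\mathbf L_\rho)\#_\varepsilon(\mathbf R_\rho\#_p\mathbf L_\sigma)
=\mathbf R_\rho^{1-p}\,\mathbf L_{\rho^p\#_\varepsilon\sigma^p}.
\]
For a channel $T$ the Schwarz inequality gives $T\mathbf L_\rho T^*\le\mathbf L_{T(\rho)}$ and $T\mathbf R_\rho T^*\le\mathbf R_{T(\rho)}$, and likewise for $\sigma$. Operator means are increasing and satisfy the transformer inequality \cite{KA}, so $T\mathbf G(\rho,\sigma)T^*\le\mathbf G(T(\rho),T(\sigma))$. Since $T^*(1)=1$, the number
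\[
\langle1,\mathbf G(\rho,\sigma)1\rangle=\Tr\rho^{1-p}(\rho^p\#_\varepsilon\sigma^p)=1-\varepsilon pD_p(\rho\|\sigma)+O(\varepsilon^2)
\]
does not decrease under $T$. Letting $\varepsilon\to0$ gives (A1).
\end{proof}

Formula (\ref{De}) presupposes a choice of geodesic. We extend $J$ to all positive definite matrices by the same formula, and we call a Hermitian matrix $L$ a \emph{relative logarithm} of $(\rho,\sigma)$ if the solution of
\begin{equation}\label{flow}
\dot\tau_t=J_{\tau_t}(L),\qquad\tau_0=\sigma,
\end{equation}
satisfies $\tau_1=\rho$. In Section \ref{geodesics} we show that relative logarithms correspond to exponential geodesics from $\sigma$ to $\rho$, and that the integral (\ref{De}) equals $\Tr\rho L$. A relative logarithm always exists, and it is unique when $n=2$. We do not know whether it is unique for all metrics and all $n$. The next theorem is stated so that this does not matter.

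\begin{theorem}\label{main e}
For a monotone metric with Morozova--Chentsov function $c$ the following are equivalent.
\begin{enumerate}[(i)]
\item The divergence $D^e$ satisfies the data processing inequality (A1), for any choice of the geodesics on the two sides.
\item Some relative entropy coincides with $D^e$ on $\mathcal M_2\times\mathcal M_2$.
\item $c=c_p$ for some $p\in[0,1]$.
\end{enumerate}
In this case the geodesics are unique in every dimension, and $D^e=D_p$.
\end{theorem}

\begin{proof}
Assume (i). Taking $T$ to be the identity and using Lemma \ref{existence}, we see that $D^e$ is a well defined function. It satisfies (A2) and (A3) by Lemma \ref{basic}, so (ii) holds. Theorem \ref{rigidity} shows that (ii) implies (iii). The implication from (iii) to (i) and the last assertion follow from Lemma \ref{explicit} and Proposition \ref{family}.
\end{proof}

In particular, if $c$ is not one of the functions $c_p$, then every additive version of $D^e$ violates data processing.

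\begin{theorem}\label{main m}
The divergence $D^m$ of a monotone metric is additive if and only if
\[
c=(1-q)c_0+qc_1\qquad\text{for some }q\in[0,1].
\]
In this case $D^m=(1-q)D_0+qD_1$.
\end{theorem}

\begin{proof}
The integral (\ref{Dm}) is linear in $c$, and it equals $D_0$ for $c_0$ and $D_1$ for $c_1$ by \cite[Section 7]{Hayashi}. This proves sufficiency and the formula. Necessity is Theorem \ref{segment}.
\end{proof}

\begin{remark}\rm
The curve and the segment meet only at their end points. Indeed, $c_p(e^b,e^{-b})=\sinh(2pb)/(2p\sinh b)$, and for $0<p<1$ this grows faster than $c_0(e^b,e^{-b})$ and more slowly than $c_1(e^b,e^{-b})$ as $b\to\infty$. So the Kubo--Mori metric and the largest metric are the only monotone metrics for which both path divergences are relative entropies. They are therefore also the only ones for which $D^e=D^m$.
\end{remark}

A relative entropy $D$ has a natural extension to singular first arguments. For any density matrix $\rho$ and any $\sigma\in\mathcal M_n$ we put
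\begin{equation}\label{extension}
\overline D(\rho\|\sigma)=\lim_{\varepsilon\searrow0}D\bigl((1-\varepsilon)\rho+\varepsilon\sigma\,\|\,\sigma\bigr).
\end{equation}
The limit exists by Lemma \ref{closure}.

\begin{theorem}\label{main pure}
For every relative entropy $D$ there is a unique probability measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{pure}
\overline D(P\|\sigma)=\int_0^1\frac1p\log\Tr P\sigma^{-p}\,d\nu(p)
\end{equation}
for all $n$, all rank one projections $P$ and all $\sigma\in\mathcal M_n$. Every probability measure $\nu$ occurs, namely for $D=\int D_p\,d\nu(p)$.
\end{theorem}

The proof is given in Section \ref{pure states}.

\section{Exponential geodesics}\label{geodesics}

We fix a monotone metric. The map $\tau\mapsto J_\tau=\mathbf R_\tau f(\mathbf L_\tau\mathbf R_\tau^{-1})$ is smooth and homogeneous of degree one. Each $J_\tau$ is self-adjoint, preserves Hermitian matrices, and is bounded below by the least eigenvalue of $\tau$. If $A$ commutes with $\tau$ then $J_\tau(A)=\tau A$.

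\begin{lemma}\label{basic}
The solution of (\ref{flow}) exists for all $t$. The function $\log\Tr\tau_t$ is convex, and $\log\det\tau_t$ is affine. The exponential geodesics from $\sigma$ to $\rho$ are the curves $\rho_t=\tau_t/\Tr\tau_t$ with $L$ a relative logarithm, and the integral (\ref{De}) then equals $\Tr\rho L$.

If $L_i$ is a relative logarithm of $(\rho_i,\sigma_i)$ for $i=1,2$, then $L_1\otimes1+1\otimes L_2$ is one of $(\rho_1\otimes\rho_2,\sigma_1\otimes\sigma_2)$. If $\rho$ and $\sigma$ commute, then $\log\rho-\log\sigma$ is one of $(\rho,\sigma)$.
\end{lemma}

\begin{proof}
We have $\frac d{dt}\Tr\tau_t^{\pm1}=\pm\Tr\tau_t^{\pm1}L$. Thus $\tau_t$ and its inverse stay bounded in finite time, and the solution is global. Similarly $\frac d{dt}\log\det\tau_t=\Tr L$.

Put $\mu(t)=\log\Tr\tau_t$. Then $\mu'=\Tr\rho_tL$ and $\dot\rho_t=J_{\rho_t}(L-\mu')$, so $\rho_t$ is the exponential geodesic with generator $L$, and
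\[
\mu''=\Tr L\dot\rho_t=K_{\rho_t}(\dot\rho_t,\dot\rho_t)\ge0.
\]
Adding a scalar to $L$ does not change $\rho_t$, and exactly one scalar gives $\mu(1)=0$. With this choice $\int_0^1t\mu''(t)\,dt=\mu'(1)=\Tr\rho L$.

The statement about products follows from $J_{\tau\otimes\tau'}(L\otimes1)=J_\tau(L)\otimes\tau'$. In the commuting case $\tau_t=\sigma^{1-t}\rho^t$ solves (\ref{flow}).
\end{proof}

\begin{lemma}\label{existence}
Every pair $\rho,\sigma\in\mathcal M_n$ has a relative logarithm.
\end{lemma}

\begin{proof}
Let $\delta=\min\{\det\rho,\det\sigma\}$, and let $L$ be a relative logarithm for some monotone metric. Lemma \ref{basic} gives $\Tr\tau_t\le1$ and $\det\tau_t\ge\delta$ for $0\le t\le1$, whence $\tau_t\ge\delta$. Therefore
\[
\Tr L(\rho-\sigma)=\int_0^1\Tr LJ_{\tau_t}(L)\,dt\ge\delta\Tr L^2,
\]
which bounds $L$ independently of the metric.

Now deform $f$ linearly into the Kubo--Mori function $(t-1)/\log t$. This gives a homotopy between the map $L\mapsto\log\tau_1$ and the map $L\mapsto\log\sigma+L$. By the bound above, the homotopy omits the value $\log\rho$ on the boundary of a large ball. The Brouwer degree of the first map at $\log\rho$ is thus one, so the value is attained.
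\end{proof}

\begin{lemma}\label{explicit}
If $c=c_p$, then the relative logarithm is unique and $D^e=D_p$.
\end{lemma}

\begin{proof}
For $p=0$ equation (\ref{flow}) reads $\frac d{dt}\log\tau_t=L$, and the assertion is clear. Let $p>0$ and $Z_t=\tau_t^p$. Since
\[
\frac{x^p-y^p}{x-y}\cdot\frac1{c_p(x,y)}=\frac{2p}{x^{-p}+y^{-p}},
\]
equation (\ref{flow}) is equivalent to $Z_t^{-1}\dot Z_t+\dot Z_tZ_t^{-1}=2pL$. For Hermitian $A$ the curve $Z_t=\sigma^{p/2}e^{tA}\sigma^{p/2}$ solves this equation with
\[
2pL=\sigma^{-p/2}A\sigma^{p/2}+\sigma^{p/2}A\sigma^{-p/2}.
\]
The map $A\mapsto L$ is a bijection of the Hermitian matrices, so all solutions have this form. The condition $\tau_1=\rho$ means $A=\log(\sigma^{-p/2}\rho^p\sigma^{-p/2})$. Then
\[
\sigma^{-p/2}A\sigma^{p/2}=\log(\sigma^{-p}\rho^p)=\rho^{-p/2}\log(\rho^{p/2}\sigma^{-p}\rho^{p/2})\rho^{p/2},
\]
and $\Tr\rho L=D_p(\rho\|\sigma)$.
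\end{proof}

In dimension two the geodesics of every monotone metric can be straightened. Let $\Sigma$ be the vector of Pauli matrices. A state in $\mathcal M_2$ has the form $e^{b\,m\cdot\Sigma}/(2\cosh b)$, where $b\ge0$ and $m$ is a unit vector in $\mathbf R^3$. Put
\begin{equation}\label{gamma}
\gamma(b)=\frac1{c(e^b,e^{-b})\sinh b},\qquad
r(b)=b\exp\int_0^b\Bigl(\gamma(z)-\frac1z\Bigr)dz.
\end{equation}
The function $c(e^b,e^{-b})$ is analytic, even and positive, and equals $1$ at $b=0$. Hence $r$ is analytic and odd, with $r'>0$ and $r'/r=\gamma$. It follows that
\[
y=r(b)\,m
\]
is a global coordinate on $\mathcal M_2$. Its range is the open ball of radius $r(\infty)\in(0,\infty]$. We write $\sigma(y)$ for the state with coordinate $y$, and $b(y)$ for the corresponding value of $b$.

\begin{lemma}\label{qubit}
Let $\sigma$ and $\rho$ in $\mathcal M_2$ have the coordinates $y_0=r(b_0)m_0$ and $y_1=r(b_1)m_1$. The relative logarithm is unique, and the geodesic runs along the segment from $y_0$ to $y_1$. If $y_0\ne y_1$ and $\xi=(y_1-y_0)/|y_1-y_0|$, then
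\begin{equation}\label{qubit formula}
D^e(\rho\|\sigma)=\log\frac{\cosh b_0}{\cosh b_1}+(m_1\cdot\xi)\tanh b_1\int_0^{|y_1-y_0|}\frac{dz}{r'(b(y_0+z\xi))}.
\end{equation}
In particular $D^e$ is continuous on $\mathcal M_2\times\mathcal M_2$.
\end{lemma}

\begin{proof}
Write $\tau_t=\exp(\alpha+b\,m\cdot\Sigma)$ and $L=\ell_0+\ell\cdot\Sigma$. For $b>0$ we separate the diagonal and off-diagonal parts of (\ref{flow}) in the eigenbasis of $\tau_t$ and obtain
\[
\dot\alpha=\ell_0,\qquad\dot b=\ell\cdot m,\qquad\dot m=\gamma(b)\bigl(\ell-(\ell\cdot m)m\bigr).
\]
Since $r\gamma=r'$, this gives $\dot y=r'(b)\ell$. By continuity the equations for $\alpha$ and $y$ also hold at $b=0$.

Thus $\tau_1=\rho$ if and only if $\ell_0=\log(\cosh b_0/\cosh b_1)$ and $\ell$ is $\xi$ times the integral in (\ref{qubit formula}), with $\ell=0$ when $y_0=y_1$. Finally $\Tr\rho L=\ell_0+(m_1\cdot\ell)\tanh b_1$.
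\end{proof}

\section{Relative entropy at pure states}\label{pure states}

In this section $D$ is an arbitrary relative entropy. By (A2) it vanishes when $n=1$, and by (A1) it is then non-negative.

\begin{lemma}\label{closure}
The expression in (\ref{extension}) increases as $\varepsilon$ decreases, so the limit exists in $[0,\infty]$. The function $\overline D$ satisfies (A1), (A2) and (A3), also when the first argument is singular.
\end{lemma}

\begin{proof}
The channels $\Lambda_\varepsilon(X)=(1-\varepsilon)X+\varepsilon(\Tr X)\sigma$ fix $\sigma$ and satisfy $\Lambda_\delta\Lambda_\varepsilon=\Lambda_{\delta+\varepsilon-\delta\varepsilon}$. This gives the first assertion. Properties (A1) and (A3) pass directly to the limit.

For (A2) let $\rho=\rho_1\otimes\rho_2$ and $\sigma=\sigma_1\otimes\sigma_2$. Let $S_\varepsilon$ be the tensor product of the channels $\Lambda_\varepsilon$ belonging to $\sigma_1$ and $\sigma_2$, and let $\Lambda_\delta$ belong to $\sigma$. For $0<\delta,\varepsilon<1$ the maps $\Lambda_\delta$ and $S_\varepsilon$ are invertible and have positive definite Choi matrices. Their inverses preserve adjoints and traces, fix $\sigma$, and tend to the identity as the parameter tends to zero.

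Consequently, for fixed $\delta$ the map $\Lambda_\delta S_\varepsilon^{-1}$ is a channel when $\varepsilon$ is small, and
\[
D(\Lambda_\delta(\rho)\|\sigma)\le D(S_\varepsilon(\rho)\|\sigma).
\]
For fixed $\varepsilon$ the map $S_\varepsilon\Lambda_\delta^{-1}$ is a channel when $\delta$ is small, and the opposite inequality holds. The two sides therefore have the same supremum. By (A2) for $D$, the supremum of the right side is $\overline D(\rho_1\|\sigma_1)+\overline D(\rho_2\|\sigma_2)$.
\end{proof}

For a bounded random variable $X$ put $\kappa_p(X)=p^{-1}\log\mathbf Ee^{pX}$. At $p=0$, $-\infty$ and $\infty$ this means the expectation, the essential infimum and the essential supremum. We use the following result of Mu, Pomatto, Strack and Tamuz \cite[Theorem 1]{MPST}.

\begin{theorem}\label{statistics}
Let $\Phi$ be a real function on the bounded random variables that depends only on the distribution. Assume that $\Phi(t)=t$ for constants $t$, that $\Phi(X)\le\Phi(Y)$ if $X\le Y$, and that $\Phi(X+Y)=\Phi(X)+\Phi(Y)$ if $X$ and $Y$ are independent. Then $\Phi(X)=\int\kappa_p(X)\,d\nu(p)$ for a unique probability measure $\nu$ on $[-\infty,\infty]$.
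\end{theorem}

\begin{proof}[Proof of Theorem \ref{main pure}]
For a rank one projection $P$ and a positive definite matrix $A$ with $\Tr A<1$ we set
\[
G(P,A)=\overline D\bigl(P\oplus0\,\|\,A\oplus(1-\Tr A)\bigr).
\]
The last summand may be replaced by any positive definite matrix of the same trace, since there are channels in both directions between the two pairs. Together with Lemma \ref{closure} this gives
\begin{equation}\label{G additive}
G(P\otimes P',A\otimes A')=G(P,A)+G(P',A').
\end{equation}
For a scalar $0<t<1$ we have $G(1,t)=-\log t$ by (A3), and hence $G(P,tA)=G(P,A)-\log t$. We use this identity to extend $G$ to all positive definite $A$. By (A2) the extension satisfies $G(P,\sigma)=\overline D(P\|\sigma)$ for $\sigma\in\mathcal M_n$.

We need two inequalities, and in proving them we may assume that all traces are less than one. The first is
\begin{equation}\label{G upper}
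G(P,A)\le\log\Tr PA^{-1}.
\end{equation}
Indeed, $A\ge tP$ for $t=(\Tr PA^{-1})^{-1}$. So there is a channel taking the diagonal states $(1,0)$ and $(t,1-t)$ to $P\oplus0$ and $A\oplus(1-\Tr A)$. The second is
\begin{equation}\label{G monotone}
G(P,B)\le G(P,A)\qquad\text{if }A\le B.
\end{equation}
Here we use the channel that removes the off-diagonal blocks, keeps the first summand, and replaces the last summand by the state proportional to $(B-A)\oplus(1-\Tr B)$.

We may restrict $A$ to the smallest invariant subspace containing the range of $P$ without changing $G(P,A)$, because the complement can be absorbed in the last summand. By unitary invariance, $G(P,A)$ thus depends only on the spectral distribution of $-\log A$ in the state $P$. If $X$ has this distribution, we write $G(P,A)=\Phi(X)$. Note that $\kappa_p(X)=p^{-1}\log\Tr PA^{-p}$.

Every finitely valued $X$ arises in this way: let $A$ be multiplication by $e^{-X}$ on $L^2$ of a finite probability space, and let $P$ be the projection onto the constants. By (\ref{G additive}), (\ref{G upper}) and (\ref{G monotone}), the function $\Phi$ is finite and satisfies the hypotheses of Theorem \ref{statistics} on finitely valued variables. In particular $|\Phi(X)-\Phi(Y)|\le\|X-Y\|_\infty$. The formula
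\[
\Phi(X)=\lim_{k\to\infty}\Phi\bigl(2^{-k}\lfloor2^kX\rfloor\bigr)
\]
therefore extends $\Phi$ to all bounded variables, and the hypotheses are preserved. Theorem \ref{statistics} now gives (\ref{pure}) with a unique probability measure $\nu$ on $[-\infty,\infty]$.

To locate $\nu$, let first $X$ equal $b>0$ with probability $1-\varepsilon$ and $0$ otherwise. Measuring the corresponding $2\times2$ matrices in the eigenbasis of $A$ and using (A1) and (A3), we get $\Phi(X)\ge(1-\varepsilon)b-\log2$. The quotient $\kappa_p(X)/b$ lies in $[0,1]$, and for $p<0$ it tends to zero as $b\to\infty$. Hence $\nu([0,\infty])\ge1-\varepsilon$ for every $\varepsilon\in(0,1)$.

Next let $X$ equal $b$ with probability $e^{-b}$ and $0$ otherwise. Then $\Phi(X)\le\log2$ by (\ref{G upper}). On the other hand $\kappa_p(X)\ge0$ for all $p$, and $\kappa_p(X)\ge(1-1/p)b$ for $p>1$. Letting $b\to\infty$ gives $\nu((1,\infty])=0$.

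Conversely, $0\le D_p(\rho\|\sigma)\le\log\|\sigma^{-1}\|$, so every mixture of the $D_p$ is a relative entropy. With $\eta(t)=t\log t$ and $p>0$ we have
\[
pD_p(\rho\|\sigma)=\Tr\rho^{1-p}\sigma^{p/2}\,\eta\bigl(\sigma^{-p/2}\rho^p\sigma^{-p/2}\bigr)\,\sigma^{p/2}.
\]
The right side is continuous on all density matrices $\rho$, and it equals $\log\Tr P\sigma^{-p}$ at $\rho=P$. For $p=0$ the limit is $-\Tr P\log\sigma$. The last assertion follows by dominated convergence.
\end{proof}

In dimension two the pure state may be approached in any manner.

\begin{lemma}\label{approach}
Assume that $D$ is continuous on $\mathcal M_2\times\mathcal M_2$. If $\rho_k,\sigma_k\in\mathcal M_2$ converge to a rank one projection $P$ and to $\sigma\in\mathcal M_2$ respectively, then $D(\rho_k\|\sigma_k)\to\overline D(P\|\sigma)$.
\end{lemma}

\begin{proof}
For large $k$ the ray from $\sigma_k$ through $\rho_k$ leaves the state space at a rank one projection $P_k$, and $\rho_k=(1-\varepsilon_k)P_k+\varepsilon_k\sigma_k$. Since $\rho_k\ge\varepsilon_k\sigma_k$ and $P$ is singular, we have $\varepsilon_k\to0$ and $P_k\to P$. For fixed $\varepsilon>0$ and large $k$, Lemma \ref{closure} gives
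\[
D\bigl((1-\varepsilon)P_k+\varepsilon\sigma_k\,\|\,\sigma_k\bigr)\le D(\rho_k\|\sigma_k)\le\overline D(P_k\|\sigma_k).
\]
The right side tends to $\overline D(P\|\sigma)$ by (\ref{pure}). The left side has the same limit when first $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{The transport equation}

Throughout this section $D$ is a relative entropy that coincides with $D^e$ on $\mathcal M_2\times\mathcal M_2$, and $\nu$ is its measure. We fix a unit vector $u$ and put $P=(1+u\cdot\Sigma)/2$. The states $\rho_k=\sigma(r(k)u)$ tend to $P$ as $k\to\infty$. For $y=r(b)m$ we write
\[
a=\frac1{r(\infty)}\ge0,\qquad s=a\,r(b)\in[0,1),\qquad w=m\cdot u,\qquad v=u-sm.
\]
The unit vector $\xi_k$ pointing from $y$ to $r(k)u$ converges to $\xi=v/|v|$.

Put $h(y)=\overline D(P\|\sigma(y))-\log(2\cosh b)$. By (\ref{pure}) we have
\begin{equation}\label{h}
h(y)=\int_0^1\frac1p\log(\cosh pb-w\sinh pb)\,d\nu(p).
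\end{equation}
In particular $h$ is continuously differentiable for $y\ne0$.

\begin{lemma}\label{transport}
For $y\ne0$ we have $r'(b)\,v\cdot\nabla h(y)=-(1-sw)$.
\end{lemma}

\begin{proof}
Put $h_k(y)=D^e(\rho_k\|\sigma(y))-\log(2\cosh b)$. For small $z>0$ and large $k$, the point $y+z\xi_k$ lies on the segment from $y$ to $r(k)u$. Formula (\ref{qubit formula}) then gives
\[
h_k(y)-h_k(y+z\xi_k)=(u\cdot\xi_k)\tanh k\int_0^z\frac{dz'}{r'(b(y+z'\xi_k))}.
\]
By Lemmas \ref{qubit} and \ref{approach} we may let $k\to\infty$. Differentiation at $z=0$ yields $\xi\cdot\nabla h=-(u\cdot\xi)/r'(b)$. It remains to multiply by $|v|$ and to note that $u\cdot v=1-sw$.
\end{proof}

The next lemma shows that the equation holds separately for each term of the mixture (\ref{h}).

\begin{lemma}\label{separation}
For every $p$ in the support of $\nu$,
\begin{equation}\label{riccati}
\frac{r'(b)}{r(b)}=p\coth pb-pa\,r(b)\qquad b>0.
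\end{equation}
\end{lemma}

\begin{proof}
Fix $b>0$ and write $t=\tanh pb$. The integrand in (\ref{h}) has the partial derivatives
\[
\frac{t-w}{1-wt}\qquad\text{and}\qquad-\frac{t/p}{1-wt}
\]
with respect to $b$ and $w$. Moreover
\[
r'(b)\,v\cdot\nabla b=w-s,\qquad r'(b)\,v\cdot\nabla w=\gamma(b)(1-w^2).
\]
We insert this in Lemma \ref{transport} and use the identity
\[
(w-s)(t-w)+(1-sw)(1-wt)=(1-w^2)(1-st).
\]
The result is
\[
\int_0^1\frac{1-st-\gamma(b)\,t/p}{1-wt}\,d\nu(p)=0\qquad-1<w<1.
\]
The numerator does not depend on $w$. Expanding in powers of $w$, we find that the signed measure $(1-st-\gamma(b)t/p)\,d\nu(p)$ annihilates every polynomial in $\tanh pb$. These polynomials are dense in $C[0,1]$, so the measure is zero. The numerator is continuous in $p$, and it therefore vanishes on the support of $\nu$. This is (\ref{riccati}).
\end{proof}

Equation (\ref{riccati}) has solutions that do not come from the functions $c_p$. We exclude them by examining the geodesics near their end point $P$.

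\begin{theorem}\label{rigidity}
The Morozova--Chentsov function $c$ equals $c_p$ for some $p\in[0,1]$.
\end{theorem}

\begin{proof}
By homogeneity $c$ is determined by $\gamma$, and $c_p$ corresponds to $\gamma(b)=2p/\sinh2pb$. If $0$ is in the support of $\nu$, then (\ref{riccati}) gives $\gamma(b)=1/b$, so $c=c_0$. We may thus assume that the support lies in $(0,1]$.

For $p$ in the support, (\ref{riccati}) says that the derivative of $\sinh(pb)/r(b)$ is $pa\sinh pb$. Hence there is a constant $C_p$ with
\begin{equation}\label{solution}
\frac1{r(b)}=\frac{a\cosh pb+C_p}{\sinh pb},\qquad\text{that is,}\qquad
\frac1{r(b)}-a=\frac{ae^{-pb}+C_p}{\sinh pb}.
\end{equation}
The last expression is positive for all $b>0$, so $C_p\ge0$. If $C_p=0$ for some $p$ in the support, then $r$ is proportional to $\tanh pb$. In that case $\gamma(b)=2p/\sinh2pb$ and $c=c_p$.

Suppose instead that $C_p>0$ for all $p$ in the support. Then
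\begin{equation}\label{decay}
\frac1{r(b)}-a\sim2C_pe^{-pb}\qquad b\to\infty.
\end{equation}
This can hold for only one value of $p$, so $\nu$ is the point mass at $p$. Choose $\delta>0$ with $2\delta<r(\infty)$. For large $b$ let $y=r(b)m$, where the angle between $m$ and $u$ is
\[
\varphi=\delta\Bigl(\frac1{r(b)}-a\Bigr).
\]
We compute $E(b)=h(y)+b$ in two ways. By (\ref{h}) and (\ref{decay}),
\begin{equation}\label{positive}
E(b)=\frac1p\log\Bigl(\cos^2\frac\varphi2+e^{2pb}\sin^2\frac\varphi2\Bigr)\longrightarrow\frac1p\log(1+C_p^2\delta^2)>0
\end{equation}
as $b\to\infty$.

For the second computation we fix $b$ so large that $r(b)\ge2\delta$ and $m\cdot v>0$. This is possible because
\[
m\cdot v=\cos\varphi-s\ge1-s-\frac{\varphi^2}2=\varphi\Bigl(\frac{r(b)}\delta-\frac\varphi2\Bigr).
\]
Let $d_k$ be the distance from the origin to the line through $y$ and $r(k)u$. Since $|v|\ge1-s$, we have
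\[
\lim_{k\to\infty}d_k=\frac{r(b)\sin\varphi}{|v|}\le\delta\,\frac{\sin\varphi}\varphi<\delta.
\]
For large $k$ we thus have $d_k<\delta$ and $m\cdot\xi_k>0$. The distance from the origin then increases along the segment from $y$ to $r(k)u$. At distance $r(\beta)$, the cosine of the angle between $\xi_k$ and the radial direction is $(1-d_k^2/r(\beta)^2)^{1/2}$. Taking $\beta$ as the variable of integration in (\ref{qubit formula}), we get
\[
h_k(y)=-\log(2\cosh k)+(k-b+I_k)\tanh k,
\]
where
\[
I_k=\int_b^k\left[\left(\frac{1-d_k^2/r(k)^2}{1-d_k^2/r(\beta)^2}\right)^{1/2}-1\right]d\beta.
\]
Since $k\tanh k-\log(2\cosh k)\to0$ and $h_k(y)\to h(y)$, it follows that $E(b)=\lim_kI_k$. The quotient under the square root is at least one, so
\[
I_k\le\int_b^k\frac{d_k^2\bigl(r(\beta)^{-2}-r(k)^{-2}\bigr)}{1-d_k^2/r(\beta)^2}\,d\beta
\le\frac{4\delta^2}3\int_b^\infty\bigl(r(\beta)^{-2}-a^2\bigr)\,d\beta.
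\]
The last integral converges by (\ref{decay}), and it tends to zero as $b\to\infty$. This contradicts (\ref{positive}).
\end{proof}

\section{The mixture path}

For the mixture path the geodesics are line segments in the state space itself, and the corresponding argument is shorter.

\begin{theorem}\label{segment}
If $D^m$ is additive, then $c$ is a convex combination of $c_0$ and $c_1$.
\end{theorem}

\begin{proof}
The divergence $D=D^m$ always satisfies (A1) and (A3), so it is a relative entropy. Let $\nu$ be its measure. Take a rank one projection $P$ and $\sigma\in\mathcal M_2$, and put $\sigma_t=P+t(\sigma-P)$. For $0<\varepsilon<z\le1$ formula (\ref{Dm}) gives
\[
D(\sigma_\varepsilon\|\sigma_z)=\int_\varepsilon^z(t-\varepsilon)K_{\sigma_t}(\sigma-P,\sigma-P)\,dt.
\]
We let $\varepsilon\to0$, using monotone convergence, and then differentiate at $z=1$. Since $K_\sigma(\sigma,A)=\Tr A$, the result is
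\[
\frac d{dz}\overline D(P\|\sigma_z)\Big|_{z=1}=K_\sigma(\sigma-P,\sigma-P)=K_\sigma(P,P)-1.
\]
The same derivative can be computed from (\ref{pure}). Let $\lambda_1,\lambda_2$ be the eigenvalues of $\sigma$, and let $w_1,w_2$ be the diagonal entries of $P$ in the eigenbasis. Comparing the two expressions, we obtain
\begin{equation}\label{compare}
\sum_{i,j}w_iw_j\,c(\lambda_i,\lambda_j)=\int_0^1\frac{\sum_{i,j}w_iw_j\,g_p(\lambda_i,\lambda_j)}{\sum_iw_i\lambda_i^{-p}}\,d\nu(p),
\end{equation}
where $g_p(x,y)=(y^{-p}-x^{-p})/(p(x-y))$ and $g_p(x,x)=x^{-p-1}$.

Both sides of (\ref{compare}) are homogeneous of degree $-1$ in the eigenvalues. We may therefore take $(\lambda_1,\lambda_2)=(e^b,e^{-b})$ with $b>0$, and $(w_1,w_2)=(1+w,1-w)/2$ with $-1<w<1$. Subtracting both sides from $w_1/\lambda_1+w_2/\lambda_2$ and dividing by $2w_1w_2$, we get
\begin{equation}\label{constant}
\cosh b-c(e^b,e^{-b})=\int_0^1\frac{N_p(b)}{\cosh pb-w\sinh pb}\,d\nu(p),
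\end{equation}
where
\[
N_p(b)=\cosh\bigl((1-p)b\bigr)-\frac{\sinh pb}{p\sinh b}.
\]
Note that $N_1(b)=0$. For $p<1$ we have $\sinh(pb)/p<\sinh b$, and hence $N_p(b)>0$.

The left side of (\ref{constant}) does not depend on $w$. Differentiation at $w=0$ gives
\[
\int_0^1N_p(b)\,\frac{\sinh pb}{\cosh^2pb}\,d\nu(p)=0.
\]
The integrand is positive for $0<p<1$, so $\nu$ is concentrated on $\{0,1\}$. With $q=\nu(\{1\})$, equation (\ref{constant}) becomes
\[
c(e^b,e^{-b})=(1-q)\frac b{\sinh b}+q\cosh b.
\]
By symmetry and homogeneity this says that $c=(1-q)c_0+qc_1$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AN} S.~Amari and H.~Nagaoka. \emph{Methods of Information Geometry}. American Mathematical Society and Oxford University Press, 2000.

\bibitem{BS} V.~P. Belavkin and P.~Staszewski. $C^*$-algebraic generalization of relative entropy and entropy. \emph{Ann. Inst. H. Poincar\'e Sect. A}, 37:51--58, 1982.

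\bibitem{CC} \'A.~Capel and P.~Costa Rico. Geodesic quantum $f$-divergences. arXiv:2608.15833.

\bibitem{Char} Characterization of additive quantum R\'enyi divergences. Preprint, arXiv:2612.50025.

\bibitem{GT} G.~Gour and M.~Tomamichel. Optimal extensions of resource measures and their applications. \emph{Phys. Rev. A}, 102:062401, 2020.

\bibitem{Hayashi} M.~Hayashi. Characterization of several kinds of quantum analogues of relative entropy. \emph{Quantum Inf. Comput.}, 6:583--596, 2006. arXiv:quant-ph/0510181.

\bibitem{HP} F.~Hiai and D.~Petz. The Golden--Thompson trace inequality is complemented. \emph{Linear Algebra Appl.}, 181:153--185, 1993.

\bibitem{KA} F.~Kubo and T.~Ando. Means of positive linear operators. \emph{Math. Ann.}, 246:205--224, 1980.

\bibitem{MC} E.~A. Morozova and N.~N. Chentsov. Markov invariant geometry on manifolds of states. \emph{J. Soviet Math.}, 56:2648--2669, 1991.

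\bibitem{MBV} M.~Mosonyi, G.~Bunth and P.~Vrana. Geometric relative entropies and barycentric R\'enyi divergences. \emph{Linear Algebra Appl.}, 699:159--276, 2024.

\bibitem{MPST} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz. Monotone additive statistics. \emph{Econometrica}, 92:995--1031, 2024. arXiv:2102.00618.

\bibitem{Nagaoka} H.~Nagaoka. Differential geometrical aspects of quantum state estimation and relative entropy. In \emph{Quantum Communications and Measurement}, pages 449--452. Plenum Press, 1995.

\bibitem{Petz} D.~Petz. Monotone metrics on matrix spaces. \emph{Linear Algebra Appl.}, 244:81--96, 1996.

\bibitem{Uhlmann} A.~Uhlmann. Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory. \emph{Comm. Math. Phys.}, 54:21--32, 1977.

\end{thebibliography}
}

\end{document}
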